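# An Exact Threshold for Minimizing Compositions of Convex Functions and Random Functions, and Its Applications to Dependent Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the nonconvex problem $\min_x \mathbb E[f(\phi(x,\xi))]$, with $f$ convex, can be solved to global optimality. Suppose that $\phi(x,\xi)$ consists of $n$ independent blocks, and that each block's decision selects its law from an arbitrary compact family. We define a number $\Delta\ge0$, the *convexity defect* of the family. For $1$-Lipschitz $f$ and any $\delta>0$, error $(\Delta+\delta)\sqrt n$ is attainable with a number of gradient evaluations independent of $n$, while error $(\Delta-\delta)\sqrt n$ requires exponentially many. The defect vanishes exactly when the family is stochastically linear. The known sufficient condition for hidden convexity is therefore also necessary for tractability. For the truncation $\phi(x,\xi)=x\wedge\xi$, we identify exactly which dependence structures are tractable for convex costs and for convex supermodular costs. In these cases we give an algorithm with the optimal complexity $\mathcal O(\epsilon^{-2})$. This settles the problem of positively dependent demand left open by Chen, He, Hu and Ye. Under arbitrary dependence, the same algorithm returns an implementable control within $\epsilon$ of the best booking limit.

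## 1. Introduction

In many operations problems, a decision passes through a random mechanism before it incurs a convex cost. The resulting model is
$$\min_{x\in\mathcal X}\ F(x):=\mathbb E\big[f(\phi(x,\xi))\big],\tag{1}$$
with $f$ convex. Booking limits and orders placed with capacitated suppliers give $\phi(x,\xi)=x\wedge\xi$, the component-wise minimum. Random yields and random show-ups give other choices of $\phi$. In general $F$ is not convex.

Chen et al. (2022) solved (1) globally with $\tilde{\mathcal O}(\epsilon^{-2})$ samples and gradients. Besides regularity conditions, they require that $\xi$ have independent coordinates and that $\phi$ be stochastically linear in the sense of Feng and Shanthikumar (2018). These assumptions make $F$ convex in the hidden variable $u=\mathbb E[\phi(x,\xi)]$.

Two cases of practical interest are left out. One is dependent demand, which Chen et al. pose as their first open problem. The other is their own network revenue management (NRM) model with Poisson show-ups, for which they have only component-wise convexity. Both raise the same question: is hidden convexity merely a convenient assumption, or is it the boundary of what can be solved?

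We answer this question for the block model
$$\min_{\mu_1,\dots,\mu_n\in\mathcal M}\ F(\mu):=\mathbb E\big[f(Y_1,\dots,Y_n)\big],\qquad Y_b\sim\mu_b\ \text{independent},\tag{2}$$
where $\mathcal M$ is a family of laws on $\mathbb R^k$. Problem (1) has this form when its coordinates split into $n$ independent, identically structured groups of size $k$. The family $\mathcal M$ then collects the laws of one group's output as its decision varies. Within a group, both the random function and the dependence are arbitrary. The output has norm of order $\sqrt n$, so we measure errors on that scale.

Our results for $x\wedge\xi$ also include upper bounds that need no block structure. Table 1 gives a summary.

**Table 1. Summary of results.** Conditions (Ind) and (Pos) are defined in Section 2.2.

| Setting | Convex cost $f$ | Upper bound | Lower bound |
|---|---|---|---|
| Model (2), any compact $\mathcal M$ | $1$-Lipschitz | error $(\Delta+\delta)\sqrt n$, queries independent of $n$ | $e^{\Omega(n)}$ queries for error $(\Delta-\delta)\sqrt n$ |
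| $x\wedge\xi$ | Lipschitz | $\mathcal O(\epsilon^{-2})$ under (Ind) | exponential for copies of any law violating (Ind) |
| $x\wedge\xi$ | Lipschitz, supermodular | $\mathcal O(\epsilon^{-2})$ under (Pos) | exponential for copies of any law violating (Pos) |
| $x\wedge\xi$, any law, acceptance-rate control | Lipschitz | $\mathcal O(\epsilon^{-2})$ | $\Omega(\epsilon^{-2})$ |

### 1.1. Contributions

**An exact threshold.** For every compact family $\mathcal M$, we find the best error attainable with subexponentially many queries, including its leading constant. The limiting value is an explicit optimal transport quantity $\Delta(\mathcal M)$.

**Necessity of hidden convexity.** We prove that $\Delta(\mathcal M)=0$ if and only if $\mathcal M$ is stochastically linear. Thus either every fixed normalized accuracy costs a bounded number of queries, or some fixed accuracy costs exponentially many.

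**Dependent demand.** For $x\wedge\xi$ we give necessary and sufficient conditions on the dependence. We also give an algorithm with error at most $3LD/(2\sqrt T)$ after $T$ samples, where $L$ is the Lipschitz constant and $D$ is the diameter. It needs no density and no bound on the Jacobian of the transformation.

### 1.2. Literature Review

#### 1.2.1. Hidden Convex Optimization.

Fatkhullin et al. (2023) obtained $\tilde{\mathcal O}(\epsilon^{-3})$ complexity for general hidden convex problems. Tyurin et al. (2026) report $\tilde{\mathcal O}(\epsilon^{-2})$ when the unknown transformation is smooth and bi-Lipschitz. Barakat et al. (2026) study online versions. These works assume that a convex reformulation exists. We ask what is achievable without that assumption.

#### 1.2.2. Stochastic Orders and Dependence.

Feng and Shanthikumar (2018) introduced stochastic linearity as a sufficient condition for convexity. Miller et al. (2021) give related sufficient conditions for decision-dependent distributions.

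For truncation, Chen et al. (2018) convexify by optimizing over functions of $\xi_i$. Chen and Gao (2019) extend this to supermodular costs and positively dependent $\xi$, and Feng et al. (2019) establish related convexity properties for dependent supplies. Our second algorithm uses this lifting idea. Our additions are the complexity bound, the rounding from empirical marginals, and the converse.

The transport functional $h$ below is the maximal correlation functional of risk theory (Ekeland et al. 2012). Wiesel and Zhang (2023) use it to characterize the convex order.

#### 1.2.3. Dichotomies and Oracle Lower Bounds.

For constraint satisfaction, Thapper and Živný (2016) show that either a basic relaxation is exact or the problem is NP-hard. Raghavendra (2008) converts integrality gaps into conditional hardness thresholds. Vondrák (2013) converts symmetry gaps into oracle lower bounds by hiding a random solution. Our threshold theorem follows the spirit of these results. We know of no earlier result of this kind for (1) or (2).

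### Organization

Section 2 defines the defect and the two algorithms. Section 3 states the complexity bounds, and Section 4 applies them. All proofs are in the appendices.

### Preliminaries

We write $|\cdot|$ for the Euclidean norm. All laws have finite second moments, $\|\mu\|^2:=\int|y|^2\mu(dy)$, and $\mathsf W_2$ is the quadratic Wasserstein distance. For $z=(z_1,\dots,z_m)$, let $\operatorname{emp}(z):=\frac1m\sum_b\delta_{z_b}$. Define
$$h(\mu,\nu):=\max\{\mathbb E\langle Y,W\rangle:\ Y\sim\mu,\ W\sim\nu\},$$
where the maximum is over couplings. We often *glue* two couplings that share a marginal, making them conditionally independent given the shared variable (Villani 2009, Chapter 1). The following facts are elementary.

- **(H1)** $2h(\mu,\nu)=\|\mu\|^2+\|\nu\|^2-\mathsf W_2^2(\mu,\nu)$ and $|h(\mu,\nu)|\le\|\mu\|\|\nu\|$. Multiplying $W$ by $c\ge0$ multiplies $h$ by $c$.
- **(H2)** $|h(\mu,\nu)-h(\mu',\nu)|\le\|\nu\|\,\mathsf W_2(\mu,\mu')$.
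- **(H3)** $h(\int\mu\,\rho(d\mu),\nu)\ge\int h(\mu,\nu)\,\rho(d\mu)$, since couplings can be mixed.

A *query* at $z$ returns $f(z)$ and a subgradient whose norm is at most the Lipschitz constant of $f$. Algorithms may be adaptive and randomized. The *error* of an output $\hat x$ is $\mathbb E F(\hat x)-\min F$. In model (2), the algorithm knows $\mathcal M$.

## 2. Convexity Defect and Algorithmic Design

**Assumption 2.1.** The family $\mathcal M$ is nonempty and compact in $\mathsf W_2$.

This holds when the decisions range over a compact set and $x\mapsto\phi(x,\xi)$ is continuous in $L^2$. Put $R:=\max_{\mu\in\mathcal M}\|\mu\|$.

We call $\mathcal M$ *stochastically linear* if, for all $\mu,\mu'\in\mathcal M$, there are $\mu''\in\mathcal M$ and a coupling $(Y,Y',Y'')$ of the three laws with
$$\mathbb E\Big[\tfrac12(Y+Y')\,\Big|\,Y''\Big]=Y''.\tag{3}$$
By Strassen (1965), this says that $\mu''$ is below some average $\frac12(Y+Y')$ in the convex order. When $\phi$ is monotone in $x$, the mean determines the law. For $k=1$, condition (3) is then Assumption 2.1(c) of Chen et al. (2022).

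For a probability measure $\rho$ on $\mathcal M$, let
$$\bar\rho:=\int\mu\,\rho(d\mu),\qquad h_\rho(\nu):=\int h(\mu,\nu)\,\rho(d\mu).$$
The mixture $\bar\rho$ is the output law of a randomized decision. The *convexity defect* of $\mathcal M$ is
$$\Delta(\mathcal M):=\sup_{\rho}\ \min_{\rho'}\ \sup_{\|\nu\|\le1}\ \big[h(\bar\rho',\nu)-h_\rho(\nu)\big].\tag{4}$$
The minimum is attained by compactness and lower semicontinuity, and $0\le\Delta\le2R$.

Here $h_\rho(\nu)$ is the largest cost that a random linear function with slope law $\nu$ can assign to a $\rho$-weighted average of coupled outputs. So $\Delta$ measures how well an actual decision can replace such an average. For example, binary decisions $\mathcal M=\{\delta_{-1},\delta_1\}$ have $\Delta=1$.

**Proposition 2.1.** *Under Assumption 2.1, $\Delta(\mathcal M)=0$ if and only if $\mathcal M$ is stochastically linear.*

### 2.1. Intuition of RMW (Algorithm 1)

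Let $\nu_b$ be the law of $\mathbb E[\nabla_bf(Y)\mid Y_b]$. Convexity of $f$ holds under every coupling with a competitor $\mu^*$. Choosing the best coupling in each block gives
$$F(\mu)-F(\mu^*)\le\sum_b\big[h(\mu_b,\nu_b)-h(\mu_b^*,\nu_b)\big].$$
Each block can therefore run its own experts algorithm, with loss $h(\cdot,\nu_b)$. Definition (4) converts the experts' weights into a decision, at a price of $\Delta\|\nu_b\|$.

Fix $\delta>0$ and a $\delta$-net $\mathcal N\subseteq\mathcal M$ of size $K$. Fix also a map $\Pi:\mathbb R^k\to A$, where $A$ consists of $M$ points of norm at most $R_A$, such that $\mathbb E_\mu|Y-\Pi Y|^2\le\delta^2$ for all $\mu\in\mathcal M$. Such a map exists by Lemma A.1. Write $\mu^\Pi$ for the law of $\Pi Y$.

> **Algorithm 1. Rounded Multiplicative Weights (RMW)**
>
> **Input:** rounds $T$, batch size $S$, and rate $\eta=\sqrt{2n\log K/T}/R_A$.
>
> For $t=1,\dots,T$:
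> 1. For each block $b$, set $\rho_{b,t}(\lambda)\propto\exp(-\eta\sum_{s<t}\ell_{b,s}(\lambda))$ on $\mathcal N$. Let $\rho'_{b,t}$ attain the minimum in (4) for $\rho_{b,t}$, and let $\mu_{b,t}$ be its mixture.
> 2. Draw $Y^1,\dots,Y^S$ independently from $\bigotimes_b\mu_{b,t}^\Pi$. Query subgradients $G^1,\dots,G^S$ at these points.
> 3. For each atom $y$ of $\mu^\Pi_{b,t}$, set $\hat w_b(y)=\sum_jG_b^j\mathbf 1\{Y_b^j=y\}\big/\big(S\mu^\Pi_{b,t}(y)\big)$.
> 4. Let $\hat\nu_{b,t}$ be the image of $\mu_{b,t}^\Pi$ under $\hat w_b$. Set $\ell_{b,t}(\lambda)=h(\lambda^\Pi,\hat\nu_{b,t})$.
>
> **Output:** choose $t$ uniformly, then draw $\hat\mu_b\sim\rho'_{b,t}$ independently over $b$.

### 2.2. Intuition of LSG (Algorithm 2)

Now take $\phi(x,\xi)=x\wedge\xi$ and $\mathcal X=\prod_{i=1}^d[0,B_i]$, with $B_i>0$ and $D^2:=\sum_iB_i^2$. The law of $\xi\ge0$ is unknown and need not have independent blocks. Replacing $\xi_i$ by $\xi_i\wedge B_i$, we may assume $\xi\in\mathcal X$.

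Write $\xi_{-i}$ for $\xi$ without coordinate $i$. Consider the function
$$s\mapsto\mathbb E[\psi(\xi_{-i})\mid\xi_i>s]\qquad\text{on }\{s\ge0:\mathbb P(\xi_i>s)>0\}.\tag{5}$$

- **(Ind)** For every $i$ and every continuous $\psi$, function (5) is constant.
- **(Pos)** For every $i$ and every continuous nondecreasing $\psi$, function (5) is nondecreasing.

If no coordinate has an atom at zero, (Ind) is mutual independence. Condition (Pos) holds whenever each $\xi_{-i}$ is stochastically increasing in $\xi_i$. This covers Gaussian copulas with nonnegative correlations and arbitrary marginals.

For measurable *acceptance rates* $a_i:[0,B_i]\to[0,1]$, define
$$v_i^a(s):=\int_0^sa_i(s')\,ds',\qquad \Phi(a):=\mathbb E f\big(v_1^a(\xi_1),\dots,v_d^a(\xi_d)\big).$$
The functional $\Phi$ is convex for every law of $\xi$. The booking limit $x$ corresponds to $a_i(s)=\mathbf 1\{s<x_i\}$. We run projected stochastic gradient descent on $\Phi$ and then round by matching empirical means.

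> **Algorithm 2. Lifted Stochastic Gradient (LSG)**
>
> **Input:** iterations $T$, stepsize $\gamma=D/(2L\sqrt T)$, and $a_i^1\equiv\frac12$.
>
> For $t=1,\dots,T$:
> 1. Draw $\xi^t$. Query a subgradient $w^t$ of $f$ at $(v_i^{a^t}(\xi_i^t))_{i\le d}$.
> 2. Set $a_i^{t+1}(s)$ to the projection of $a_i^t(s)-\gamma w_i^t\mathbf 1\{s<\xi_i^t\}/B_i$ onto $[0,1]$.
>
> **Output:** $\bar a=\frac1T\sum_ta^t$, and $\hat x\in\mathcal X$ with $\sum_t\hat x_i\wedge\xi_i^t=\sum_tv_i^{\bar a}(\xi_i^t)$ for all $i$.

The point $\hat x$ exists by the intermediate value theorem. Each $a_i^t$ is a step function with at most $t$ pieces, so the running time is polynomial in $d$ and $T$.

## 3. Global Convergence and Complexity Bounds

Our main result identifies the defect as the exact limit of efficient optimization. Its proof is in Appendices B and C.

**Theorem 3.1.** *Let $\mathcal M$ satisfy Assumption 2.1, and let $0<\delta\le\frac12$.*

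*(a) There is $Q=Q(\mathcal M,\delta)$ such that, for every $n$ and every convex $1$-Lipschitz $f:\mathbb R^{kn}\to\mathbb R$, RMW attains error at most $(\Delta+\delta)\sqrt n$ with $Q$ queries. If all laws in $\mathcal M$ are supported in the unit ball, then $Q=\mathcal O_k(\delta^{-2k-4}\log(1/\delta))$.*

*(b) There are $c>0$ and $n_0$ with the following property. For $n\ge n_0$, every algorithm that makes at most $e^{cn}$ queries has error at least $(\Delta-\delta)\sqrt n$ on some differentiable convex $1$-Lipschitz $f$.*

The lower bound is unconditional. Combining the theorem with Proposition 2.1 gives a dichotomy.

**Corollary 3.1.** *If $\mathcal M$ is stochastically linear, then for every $\epsilon>0$, error $\epsilon\sqrt n$ is attainable with a number of queries independent of $n$. Otherwise, there is $\epsilon>0$ for which error $\epsilon\sqrt n$ requires $e^{\Omega(n)}$ queries.*

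Thus, in model (2), no other change of variables or algorithmic device can enlarge the class of families that are tractable for all convex costs.

For truncation we obtain the optimal rate and an explicit classification. Recall that $f$ is *supermodular* if $f(z\vee z')+f(z\wedge z')\ge f(z)+f(z')$. The next two theorems are proved in Appendices D and E.

**Theorem 3.2.** *Let $f$ be convex and $L$-Lipschitz on $\mathcal X$, and let $\phi(x,\xi)=x\wedge\xi$.*

*(a) For every law of $\xi$, LSG satisfies $\mathbb E\Phi(\bar a)\le\min F+LD/(2\sqrt T)$.*

*(b) Suppose that (Ind) holds, or that (Pos) holds and $f$ is supermodular. Then*
$$\mathbb EF(\hat x)\le\min F+\frac{3LD}{2\sqrt T}.$$

*(c) For algorithms that use $T$ samples of $\xi$, both bounds are optimal up to a universal factor. This is so already for $d=2$, independent coordinates, and a known supermodular $f$.*

**Theorem 3.3.** *Let $\xi$ consist of $n$ independent copies of a random vector $\xi^0\in\prod_{i\le k}[0,B_i]$ whose law is known to the algorithm.*

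*(a) If $\xi^0$ violates (Ind), there are $\epsilon,c>0$ such that, for all large $n$, every algorithm with at most $e^{cn}$ queries has error at least $\epsilon\sqrt n$ on some convex $1$-Lipschitz $f:\mathcal X\to\mathbb R$.*

*(b) If $\xi^0$ violates (Pos), the same conclusion holds with $f$ also supermodular.*

Both conditions are preserved under independent products, so Theorems 3.2(b) and 3.3 are exact converses. In particular, positive dependence alone does not make general convex costs tractable. For supermodular convex costs, (Pos) is both necessary and sufficient.

## 4. Applications

### 4.1. Dependent Demand and Supply

Costs of the form $c^\top z+q(\sum_iz_i)$, with $q$ convex, are supermodular. They arise in multisourcing with random capacities and in single-leg booking control with a common denial penalty. For Lipschitz $q$ and positively dependent $\xi$, Theorem 3.2(b) solves these problems with $\mathcal O(\epsilon^{-2})$ samples and gradients.

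Network costs need not be supermodular. Consider passenger NRM without no-shows:
$$\max_{x\ge0}\ \mathbb E\big[r^\top(x\wedge\xi)-\Gamma(x\wedge\xi)\big],\qquad\Gamma(z)=\min\{l^\top(z-w):Aw\le c,\ 0\le w\le z\}.\tag{6}$$
Here $r$, $l$, $A$ and $c$ are the fares, denial penalties, consumption matrix and capacities. Dependence causes hardness for this explicit model as well.

**Proposition 4.1.** *Computing the optimal value of (6) is NP-hard, even when $\xi$ takes two values with equal probability.*

Theorem 3.2(a) offers a way around this obstacle. When cumulative class-$i$ demand has reached $s$, accept further demand at rate $\bar a_i(s)$. This control uses no future information. Under any dependence, its expected cost exceeds that of the best booking limit in $\mathcal X$ by at most $LD/(2\sqrt T)$.

For indivisible requests, keep the number accepted after $s$ requests equal to $\lfloor v_i^{\bar a}(s)\rfloor$. This changes the cost by at most $L\sqrt d$.

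### 4.2. Random Show-ups

Suppose that demand is ample and that each class produces a Poisson number of show-ups, with a controllable mean in $[0,B]$.

**Proposition 4.2.** *For $B\ge1$, the family $\{\mathrm{Poisson}(u):0\le u\le B\}$ satisfies $\sqrt B/10\le\Delta\le\sqrt B$.*

The fluid approximation replaces each count by its mean. For $1$-Lipschitz convex $f$, it has error at most $\sqrt{nB}$. By Theorem 3.1(b), no subexponential algorithm improves this worst-case guarantee by more than a constant factor. Better guarantees for Poisson show-ups must therefore use more about the cost than convexity and Lipschitz continuity.

## 5. Conclusion and Future Directions

For model (2), the convexity defect is the exact error threshold, and stochastic linearity is the exact condition for tractability. For truncation, the tractable dependence structures admit the optimal $\mathcal O(\epsilon^{-2})$ complexity.

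Three questions remain.

1. The accuracy exponent in Theorem 3.1(a) grows with $k$, and we do not know its optimal value.
2. Our oracle lower bounds use general convex costs. The corresponding thresholds for NRM value functions are unknown.
3. LSG observes uncensored samples of $\xi$. It would be useful to obtain the same rate from censored observations.

# Appendices

### Organization of Appendices

Appendix A proves Proposition 2.1 and two auxiliary lemmas. Appendices B and C prove Theorem 3.1. Appendices D and E treat truncation, and Appendix F proves the propositions of Section 4.

## Appendix A. Technical Details

### A.1. Proof of Proposition 2.1

**Step 1: a dual form of (3).** We claim that a coupling satisfying (3) exists if and only if
$$h(\mu'',\nu)\le\tfrac12h(\mu,\nu)+\tfrac12h(\mu',\nu)\quad\text{for all }\nu.\tag{7}$$
Given such a coupling, glue to it an optimal coupling of $Y''$ and $W\sim\nu$. Then $h(\mu'',\nu)=\frac12\mathbb E\langle W,Y+Y'\rangle$, which gives (7).

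Conversely, let $\mathcal C(\mu)\subset L^2(\mu'';\mathbb R^k)$ consist of the functions $y\mapsto\mathbb E[Y\mid Y''=y]$, over all couplings of $\mu$ and $\mu''$. These couplings form a convex, weakly compact set. For each $w\in L^2(\mu'';\mathbb R^k)$, the quantity $\mathbb E\langle w(Y''),Y\rangle$ is continuous on this set, as one sees by approximating $w$ with bounded continuous functions. Hence $\mathcal C(\mu)$ is convex and weakly compact.

By gluing, the support function of $\mathcal C(\mu)$ at $w$ is $h(\mu,\nu)$, where $\nu$ is the law of $w(Y'')$. If the identity map were outside $\frac12(\mathcal C(\mu)+\mathcal C(\mu'))$, a separating $w$ would violate (7). So the identity belongs to this set. Gluing the two corresponding couplings along $Y''$ gives (3).

**Step 2: stochastic linearity implies $\Delta=0$.** Let $\rho$ be uniform on a list of $2^j$ elements of $\mathcal M$, with repetitions allowed. Repeated use of (7) gives $\mu\in\mathcal M$ with $h(\mu,\cdot)\le h_\rho$. Such measures $\rho$ are weakly dense. By compactness and (H2), the same conclusion holds for every $\rho$, so $\Delta=0$.

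**Step 3: the converse.** Suppose $\Delta=0$, and fix $\mu,\mu'\in\mathcal M$. The set
$$\mathcal R=\{\rho:\ h_\rho\le\tfrac12h(\mu,\cdot)+\tfrac12h(\mu',\cdot)\}$$
is nonempty and compact. Choose $\rho\in\mathcal R$ minimizing $\|\bar\rho\|^2$.

Since $\Delta=0$, there is $\rho'$ whose mixture $\nu=\bar\rho'$ satisfies $h(\nu,\cdot)\le h_\rho$. By (H3), $\rho'\in\mathcal R$, so $\|\nu\|\ge\|\bar\rho\|$. On the other hand, (H1) gives
$$\|\nu\|^2=h(\nu,\nu)\le h_\rho(\nu)=\tfrac12\|\bar\rho\|^2+\tfrac12\|\nu\|^2-\tfrac12\int\mathsf W_2^2(\lambda,\nu)\,\rho(d\lambda).$$
The integral must therefore vanish. Thus $\rho$ is the point mass at $\nu$. In particular $\nu\in\mathcal M$, and (7) holds with $\mu''=\nu$. ∎

### A.2. Quantization and Empirical Laws

**Lemma A.1.** *Let $\delta>0$.*

*(i) There is a measurable map $\Pi$ with finite range such that $\mathbb E_\mu|Y-\Pi Y|^2\le\delta^2$ for all $\mu\in\mathcal M$, and hence for all mixtures.*

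*(ii) There is $m$ such that any independent $Y_b\sim\mu_b\in\mathcal M$, $b\le m$, satisfy $\mathbb E\,\mathsf W_2^2\big(\operatorname{emp}(Y),\frac1m\sum_b\mu_b\big)\le\delta^2$.*

*Proof.* Compactness in $\mathsf W_2$ makes $|Y|^2$ uniformly integrable over $\mathcal M$. For (i), round to a fine grid inside a large ball, and map the exterior to zero.

For (ii), take $\Pi$ with accuracy $\delta/3$. Quantization moves each of the two laws by at most $\delta/3$ in root mean square $\mathsf W_2$. The expected total variation distance between the quantized laws is at most $\frac12\sqrt{M/m}$, by a variance bound at each of the $M$ points. Their expected squared $\mathsf W_2$ distance is thus at most $2R_A^2\sqrt{M/m}$. This is below $\delta^2/9$ for large $m$. ∎

### A.3. Indistinguishable Objectives

**Lemma A.2.** *Let $f_\circ$ be a differentiable function and $f_\theta$ a random differentiable function, with objectives $F_\circ$ and $F_\theta$. Suppose that, always, $|f_\theta-f_\circ|\le H$ and $\max F_\theta-\min F_\theta\le H$. Suppose also that at each fixed point the two functions have the same value and gradient with probability at least $1-p$. Then every algorithm with $Q$ queries has, on some $f_\theta$, error at least*
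$$\min F_\circ-\mathbb E\min F_\theta-(Q+1)pH.$$

*Proof.* Run the algorithm on $f_\circ$. Its queries and its output $x^\circ$ are independent of $\theta$. With the same random seed, its output $\hat x$ on $f_\theta$ equals $x^\circ$ except with probability $Qp$. Hence $\mathbb EF_\theta(\hat x)\ge\mathbb EF_\theta(x^\circ)-QpH$.

Now sample the output vector $Y$ of the decision $x^\circ$, independently of $\theta$. Then
$$\mathbb EF_\theta(x^\circ)=\mathbb Ef_\theta(Y)\ge\mathbb Ef_\circ(Y)-pH\ge\min F_\circ-pH.$$
Subtract $\mathbb E\min F_\theta$, and choose a $\theta$ whose error is at least the average. ∎

## Appendix B. Proof of Theorem 3.1(a): Convergence of RMW

Extend $F$ to mixtures, and let $F^\Pi(\mu):=\mathbb Ef(\Pi Y_1,\dots,\Pi Y_n)$. Then $|F^\Pi-F|\le\delta\sqrt n$. Choose $\lambda^*\in\mathcal N^n$ with $F(\lambda^*)\le\min F+\delta\sqrt n$.

**One round.** Condition on the past and omit the index $t$. Let $Y\sim\bigotimes_b\mu_b^\Pi$, and let $G$ be the subgradient returned at $Y$. Put $w_b(y)=\mathbb E[G_b\mid Y_b=y]$, and let $\nu_b$ be the law of $w_b(Y_b)$. Since $|G|\le1$,
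$$\sum_b\|\nu_b\|\le\sum_b(\mathbb E|G_b|^2)^{1/2}\le\sqrt n.$$

Independently over blocks, couple $Y_b^*\sim(\lambda_b^*)^\Pi$ with $Y_b$ so that $\mathbb E\langle w_b(Y_b),Y_b^*\rangle=h((\lambda_b^*)^\Pi,\nu_b)$. Independence gives $\mathbb E[G_b\mid Y_b,Y_b^*]=w_b(Y_b)$. By convexity of $f$,
$$F^\Pi(\mu)-F^\Pi(\lambda^*)\le\mathbb E\langle G,Y-Y^*\rangle\le\sum_b\big[h(\mu_b^\Pi,\nu_b)-h((\lambda_b^*)^\Pi,\nu_b)\big].\tag{8}$$
The choice of $\mu_b$, homogeneity, and two applications of (H2) give
$$h(\mu_b^\Pi,\nu_b)\le\sum_{\lambda\in\mathcal N}\rho_b(\lambda)\,h(\lambda^\Pi,\nu_b)+(\Delta+2\delta)\|\nu_b\|.\tag{9}$$

**Estimation.** Let $e_b=\sum_y\mu_b^\Pi(y)|\hat w_b(y)-w_b(y)|$. Each $\lambda^\Pi$ is supported in the ball of radius $R_A$. Therefore $|\ell_b(\lambda)-h(\lambda^\Pi,\nu_b)|\le R_Ae_b$ for every $\lambda$. A variance bound and the Cauchy–Schwarz inequality give
$$\mathbb Ee_b\le\sum_y\Big(\frac{\mathbb E[|G_b|^2\mathbf 1\{Y_b=y\}]}S\Big)^{1/2}\le\Big(\frac{M\,\mathbb E|G_b|^2}S\Big)^{1/2}.$$
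Consequently,
$$\sum_b\mathbb Ee_b\le\sqrt{Mn/S}.\tag{10}$$

**Regret.** For any losses with $|\ell_t|\le c_t$, exponential weights over $K$ experts has regret at most $\eta^{-1}\log K+\frac\eta2\sum_tc_t^2$ (Cesa-Bianchi and Lugosi 2006, proof of Theorem 2.2). For block $b$ we may take $c_{b,t}=\frac{R_A}S\sum_j|G_b^j|$, and then $\sum_bc_{b,t}^2\le R_A^2$. The total regret over all blocks is thus at most
$$\frac{n\log K}\eta+\frac{\eta TR_A^2}2=R_A\sqrt{2nT\log K}.\tag{11}$$
If $K=1$, the regret is zero and the bound still holds.

Given the selected round, the output has expected objective $F(\mu_{1,t},\dots,\mu_{n,t})$. Averaging (8) over rounds and using (9)–(11), we obtain
$$\frac{\mathbb EF(\hat\mu)-\min F}{\sqrt n}\le\Delta+5\delta+R_A\sqrt{\frac{2\log K}T}+2R_A\sqrt{\frac MS}.$$
Choose $T$ and $S$ so that each of the last two terms is at most $\delta$. Replacing $\delta$ by $\delta/7$ proves the claim, and $Q=TS$ does not depend on $n$.

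For laws in the unit ball, we can take $R_A=1$ and $M=\mathcal O_k(\delta^{-k})$. Rounding the probabilities of the $M$ grid points gives $\log K=\mathcal O_k(M\log(1/\delta))$. Hence $TS=\mathcal O(M\delta^{-4}\log K)$, which is the stated bound. ∎

## Appendix C. Proof of Theorem 3.1(b): The Matching Lower Bound

We may assume $\Delta>0$, so $R>0$. Choose $\rho$ such that every mixture $\mu$ has a test law $\nu$ with
$$\|\nu\|\le1,\qquad h(\mu,\nu)-h_\rho(\nu)\ge\Delta-2\delta.\tag{12}$$
Take $m$ from Lemma A.1(ii), and suppose first that $n=mN$. Split the blocks into $N$ groups of size $m$. For $w\in\mathbb R^{kn}$, let $w^{(j)}$ be its part in group $j$.

**Construction.** Draw $\theta_1,\dots,\theta_N\in\mathcal M$ independently from $\rho$. Define
$$C_\theta(w)=m\sum_jh\big(\theta_j,\operatorname{emp}(w^{(j)})\big),\qquad C(w)=\mathbb E_\theta C_\theta(w).$$
Both functions are convex. Indeed, $h(\lambda,\operatorname{emp}(w^{(j)}))$ is the maximum of $\mathbb E\langle w_b,Y\rangle$ over couplings of $Y\sim\lambda$ with a uniform index $b$ in group $j$. This is a maximum of linear functions of $w$. Set
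$$f_\circ(z)=\max_{|w|\le1}\Big\{\langle w,z\rangle-C(w)-\delta\sqrt n-\tfrac12|w|^2\Big\},$$
$$f_\theta(z)=\max_{|w|\le1}\Big\{\langle w,z\rangle-\max\{C(w)+\delta\sqrt n,\ C_\theta(w)\}-\tfrac12|w|^2\Big\}.$$
These functions are convex and $1$-Lipschitz. In each case the maximizer is unique and equals the gradient.

**Queries reveal little.** Fix $z$, and let $w=\nabla f_\circ(z)$. By (H1), the $j$th term of $C_\theta(w)$ has absolute value at most $R\sqrt m\,|w^{(j)}|$. Hoeffding's inequality gives
$$\mathbb P\big(C_\theta(w)>C(w)+\delta\sqrt n\big)\le p:=\exp\Big(-\frac{\delta^2n}{2mR^2}\Big).$$
The expression maximized in $f_\theta$ never exceeds the one in $f_\circ$. Outside the event above, they agree at $w$. So $f_\theta$ and $f_\circ$ then have the same value and gradient at $z$.

On the unit ball, $|C_\theta|$ and $|C|$ are at most $R\sqrt n$. Also, the Lipschitz property bounds the oscillation of $F_\theta$ by $2R\sqrt n$. Lemma A.2 therefore applies with $H=2R\sqrt n$.

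**A hidden decision is good for $f_\theta$.** Assign the law $\theta_j$ to every block in group $j$. Let $\omega_j=\mathsf W_2(\operatorname{emp}(Y^{(j)}),\theta_j)$. By (H2),
$$\langle w^{(j)},Y^{(j)}\rangle\le m\,h\big(\theta_j,\operatorname{emp}(w^{(j)})\big)+\sqrt m\,|w^{(j)}|\,\omega_j.$$
Summing over $j$ gives $f_\theta(Y)\le(m\sum_j\omega_j^2)^{1/2}$. By Lemma A.1(ii),
$$\min F_\theta\le\delta\sqrt n.\tag{13}$$

**Every decision is bad for $f_\circ$.** Fix any $\mu_1,\dots,\mu_n\in\mathcal M$. Let $\bar\mu_j$ be the average of the laws in group $j$. Choose $\nu_j$ as in (12) for this mixture, and put $\omega_j'=\mathsf W_2(\operatorname{emp}(Y^{(j)}),\bar\mu_j)$.

Given $Y$, couple a uniform index $b$ in group $j$ with $W\sim\nu_j$ so that $\mathbb E\langle Y_b,W\rangle=h(\operatorname{emp}(Y^{(j)}),\nu_j)$. Put $w_b=\mathbb E[W\mid b]$. Jensen's inequality and (H2) give
$$|w^{(j)}|^2\le m,\qquad\frac1m\langle w^{(j)},Y^{(j)}\rangle\ge h(\bar\mu_j,\nu_j)-\omega_j'.$$
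Moreover, $h(\lambda,\operatorname{emp}(w^{(j)}))\le h(\lambda,\nu_j)$ for every $\lambda$. To see this, take any coupling of $Y'\sim\lambda$ with $b$, and glue $W$ to it along $b$. Then $\mathbb E\langle w_b,Y'\rangle=\mathbb E\langle W,Y'\rangle$.

Use $w/\sqrt n$ in the definition of $f_\circ(Y)$. Since $C$ is positively homogeneous, (12) gives
$$f_\circ(Y)\ge\frac m{\sqrt n}\sum_j(\Delta-2\delta-\omega_j')-\delta\sqrt n-\frac12.$$
By Lemma A.1(ii), $\mathbb E\omega_j'\le\delta$. Hence
$$\min F_\circ\ge(\Delta-4\delta)\sqrt n-\tfrac12.\tag{14}$$

**Conclusion.** By (13), (14) and Lemma A.2, every algorithm with $Q$ queries has, on some $f_\theta$, error at least
$$(\Delta-5\delta)\sqrt n-\tfrac12-2R\sqrt n\,(Q+1)p.$$
For $Q\le p^{-1/2}$, the last term tends to zero. For general $n$, let the functions ignore the last $n\bmod m$ blocks, which changes the bound by $\mathcal O(1)$. Replacing $\delta$ by $\delta/6$ completes the proof. ∎

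## Appendix D. Proof of Theorem 3.2: Convergence of LSG

**Part (a).** Use the inner product $\langle a,a'\rangle=\sum_iB_i\int_0^{B_i}a_ia_i'$. The functions $w_i^t\mathbf 1\{s<\xi_i^t\}/B_i$ form a subgradient at $a^t$ of the convex map $a\mapsto f(v^a(\xi^t))$. Its squared norm is $\sum_i(w_i^t)^2\xi_i^t/B_i\le L^2$. Every feasible $a$ is within distance $D/2$ of $a^1$, and pointwise clipping is the orthogonal projection onto the feasible set.

The standard online gradient bound (Zinkevich 2003) now gives, for every feasible $a$,
$$\sum_t\big[f(v^{a^t}(\xi^t))-f(v^a(\xi^t))\big]\le\frac{D^2}{8\gamma}+\frac{\gamma TL^2}2=\frac{LD\sqrt T}2.$$
Take $a$ to be an optimal booking limit. Taking expectations and using convexity of $\Phi$ proves (a).

**Part (b).** Let $S_i(s)=\mathbb P(\xi_i>s)$, and let $\hat S_i$ be its empirical version. Almost surely, $\hat S_i$ vanishes wherever $S_i$ does. All integrals below are over $\{s\ge0:S_i(s)>0\}$. Put
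$$Z_i^2=\int\frac{(S_i-\hat S_i)^2}{S_i},\qquad\text{so that}\qquad\mathbb EZ_i^2\le\frac{B_i}T.$$
We show that, for almost every sample,
$$F(\hat x)\le\Phi(\bar a)+L\Big(\sum_iB_iZ_i^2\Big)^{1/2}.\tag{15}$$
Together with (a) and Jensen's inequality, this proves (b).

Fix the sample, and hence $\bar a$ and $\hat x$. It suffices to prove (15) for smooth $f$. Indeed, let $U$ have a smooth density compactly supported in the interior of $\mathcal X$. The functions $z\mapsto\mathbb Ef((1-\tau)z+\tau U)$ are smooth and converge uniformly to $f$ as $\tau\downarrow0$. They preserve convexity, supermodularity and the Lipschitz bound.

For a fresh $\xi$, define
$$w=\nabla f(\hat x\wedge\xi),\qquad r_i(s)=\mathbb E[w_i\mid\xi_i>s],\qquad q_i(s)=\mathbf 1\{s<\hat x_i\}-\bar a_i(s).$$
Convexity and Fubini's theorem give
$$F(\hat x)-\Phi(\bar a)\le\sum_i\mathbb E\big[w_i\big(\hat x_i\wedge\xi_i-v_i^{\bar a}(\xi_i)\big)\big]=\sum_i\int q_ir_iS_i.\tag{16}$$

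Let $\psi(\xi_{-i})=\partial_if(\hat x_i,\hat x_{-i}\wedge\xi_{-i})$, and let $\tilde r_i$ be the corresponding function (5). Under (Ind), $\tilde r_i$ is constant. Under (Pos) with $f$ supermodular, $\psi$ is nondecreasing, and hence so is $\tilde r_i$.

We have $r_i=\tilde r_i$ for $s\ge\hat x_i$. For $s<\hat x_i$, convexity in coordinate $i$ gives $r_i\le\tilde r_i$. Thus there is a constant $\kappa_i$ with $r_i\le\kappa_i$ on $\{s<\hat x_i\}$ and $r_i\ge\kappa_i$ on $\{s\ge\hat x_i\}$. Since $q_i\ge0$ on the first set and $q_i\le0$ on the second,
$$\int q_ir_i\hat S_i\le\kappa_i\int q_i\hat S_i=0.$$
The last equality is the definition of $\hat x_i$. Using $|q_i|\le1$ and $r_i^2S_i\le\mathbb Ew_i^2$, we obtain
$$\int q_ir_iS_i\le\int|r_i|\,|S_i-\hat S_i|\le Z_i\Big(\int r_i^2S_i\Big)^{1/2}\le Z_i\big(B_i\,\mathbb Ew_i^2\big)^{1/2}.$$
Insert this in (16). The Cauchy–Schwarz inequality and $\sum_i\mathbb Ew_i^2\le L^2$ give (15).

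**Part (c).** On $[0,1]^2$, take the convex supermodular function $f(z)=|z_1+z_2-1|-2z_2$. Let $\xi_1=1$, and let $\xi_2$ be Bernoulli with mean $\frac12\pm\tau$, where $\tau=1/(8\sqrt T)$.

Since $f$ is nonincreasing in $z_2$, it is optimal to accept all of $\xi_2$. If an amount $y\in[0,1]$ of $\xi_1$ is accepted, the objective is then $\pm2\tau y$ plus a constant. This holds for both booking limits and acceptance rates.

The relative entropy between the two Bernoulli laws is at most $16\tau^2$. By Pinsker's inequality, the two laws of the sample have total variation distance below $\frac12$. The error averaged over the two signs is therefore at least $\tau/2$. Rescaling gives $\Omega(LD/\sqrt T)$. ∎

## Appendix E. Proof of Theorem 3.3: Necessity of the Dependence Conditions

We prove (b). The proof of (a) is the same, with the monotonicity of $\psi$ and the supermodularity claims omitted.

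**Step 1: one block with two optimal decisions.** By hypothesis, there are $i$ and a continuous nondecreasing $\psi$ for which the function
$$r(s)=\mathbb E[\psi(\xi^0_{-i})\mid\xi_i^0>s]$$
is not nondecreasing. In case (a), obtain this by changing the sign of $\psi$ if necessary. The smoothing in Appendix D lets us take $\psi$ smooth.

Let $S(s)=\mathbb P(\xi_i^0>s)$, and put $u=\mathbb E[x_i\wedge\xi_i^0]=\int_0^{x_i}S$. As a function of $u$, the quantity
$$\mathbb E\big[(x_i\wedge\xi_i^0)\psi(\xi_{-i}^0)\big]=\int_0^{x_i}rS$$
is continuous and has right derivative $r(x_i)$. It is therefore not convex. For small $\alpha>0$, it remains nonconvex after adding $\alpha\,\mathbb E(x_i\wedge\xi_i^0)^2$. Call this sum $G(u)$.

The convex envelope of $G$ is affine on some interval $[u_0-\beta,u_0+\beta]$, with $\beta>0$, and touches $G$ at both endpoints. Let $\pi$ be its slope there. Both endpoints minimize $G(u)-\pi u$. Define
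$$f_0(z)=z_i\psi(z_{-i})+\alpha z_i^2-\pi z_i+\Lambda\Big(|z_{-i}|^2+\Big(\sum_{j\ne i}z_j\Big)^2\Big)-\Lambda'\sum_{j\ne i}z_j.$$
For large $\Lambda$, the Hessian of $f_0$ on the box is at least $\alpha I$ and has nonnegative off-diagonal entries. For large $\Lambda'$, the function $f_0$ is nonincreasing in each $z_j$ with $j\ne i$. It is then optimal to take $x_j=B_j$ for those coordinates.

Consequently $F_0(x)=\mathbb Ef_0(x\wedge\xi^0)$ has two global minimizers $x^+$ and $x^-$, with $\mathbb E[x_i^\pm\wedge\xi_i^0]=u_0\pm\beta$.

**Step 2: hiding a choice between them.** Let $\theta\in\{\pm1\}^n$ be uniform, and set
$$\sigma(z)=\frac1n\sum_b(z_{b,i}-u_0),\qquad\sigma_\theta(z)=\frac1n\sum_b\theta_b(z_{b,i}-u_0),$$
$$f_\circ(z)=\sum_bf_0(z_b)+\frac{\alpha n}2\sigma(z)^2,\qquad f_\theta(z)=f_\circ(z)-\frac{\alpha n}2\Big(\sigma_\theta(z)-\frac\beta2\Big)_+^2.$$
The subtracted term is continuously differentiable. Its Hessian exists almost everywhere and is either zero or $(\alpha/n)\theta\theta^\top\preceq\alpha I$ on the coordinates $(b,i)$. Thus $f_\theta$ is convex. The term containing $\sigma^2$ contributes $\alpha/n$ to every mixed derivative among these coordinates, so $f_\theta$ is also supermodular.

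For a constant $C$ independent of $n$, the function $f_\theta$ is $C\sqrt n$-Lipschitz. Both $|f_\theta-f_\circ|$ and the oscillation of $F_\theta$ are at most $Cn$. By Hoeffding's inequality, at each fixed $z$ the values and gradients of $f_\theta$ and $f_\circ$ agree except with probability
$$p=\exp\big(-n\beta^2/(8B_i^2)\big).$$

Clearly $\min F_\circ\ge n\min F_0$. Now use the decision $x^{\theta_b}$ in block $b$. Then $\mathbb E[\sigma_\theta\mid\theta]=\beta$. After averaging over $\theta$, the summands of $\sigma$ are independent and centered, so $n\,\mathbb E\sigma^2\le B_i^2$. Jensen's inequality gives
$$\mathbb E\min F_\theta\le n\min F_0+\frac{\alpha B_i^2}2-\frac{\alpha\beta^2n}8.$$
For $Q\le p^{-1/2}$ and large $n$, Lemma A.2 yields error at least $\alpha\beta^2n/16$. Dividing the functions by $C\sqrt n$ completes the proof. ∎

## Appendix F. Proofs for the Applications

### F.1. Proof of Proposition 4.1

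Take a graph with vertex set $V$ and independence number $\alpha$. Create one leg for each vertex and one for each edge, all with capacity $2$.

Each class $v\in V$ has fare $1$ and penalty $2$. It uses one unit of its own leg and of each incident edge leg. An additional class $0$ has fare and penalty $4|V|$, and uses two units of every leg. In the first scenario, every demand equals $1$. In the second, $\xi_0=0$ and $\xi_v=2$ for all $v$.

In the first scenario, served amounts satisfy $w_v\le2(1-w_0)$. The profit is therefore
$$4|V|w_0+\sum_v(2w_v-x_v\wedge1)\le4|V|-\sum_vx_v\wedge1.$$
In the second scenario, served amounts satisfy $w_v'\le x_v\wedge2$, and the profit is $\sum_v(2w_v'-x_v\wedge2)$. The sum of the two profits is thus at most $4|V|+\sum_v(w_v'-1)_+$.

The vertices with $w_v'>1$ form an independent set, so this sum is at most $4|V|+\alpha$. Equality holds when $x_0=1$, $x_v=2$ on a maximum independent set, and $x_v=0$ elsewhere. The optimal value is $2|V|+\alpha/2$, and computing $\alpha$ is NP-hard. ∎

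### F.2. Proof of Proposition 4.2

The family is compact because $\mathsf W_2^2(\mathrm{Poisson}(u),\mathrm{Poisson}(u'))\le|u-u'|+|u-u'|^2$.

For the upper bound, let $\bar\rho$ have mean $u$, and let $W\sim\nu$ with $\|\nu\|\le1$. Independent couplings give $h_\rho(\nu)\ge u\,\mathbb EW$. The Cauchy–Schwarz inequality gives $h(\mathrm{Poisson}(u),\nu)\le u\,\mathbb EW+\sqrt u$. Hence $\Delta\le\sqrt B$.

For the lower bound, let $\rho$ put mass $\frac12$ on each of $\mathrm{Poisson}(0)$ and $\mathrm{Poisson}(B)$. Let $Y$ have any mixed Poisson law with mean $u$, so that $\operatorname{Var}Y\ge u$.

If $u<3B/8$, the test $W\equiv-1$ makes the bracket in (4) equal to $B/2-u>B/8\ge\sqrt B/8$. Otherwise, take $W=(Y-u)/\sqrt{\operatorname{Var}Y}$. This $W$ is centered and has norm one, so $h_\rho(\nu)\le\sqrt B/2$. The bracket is then at least $\sqrt{3B/8}-\sqrt B/2>\sqrt B/10$. ∎
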